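\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\maps}{\colon}
\newcommand{\bu}{\bullet}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\title{Composing Black Boxes of Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The black-boxing of an open $\Q$-net records the executions that carry a marking of its inputs to a marking of its outputs. Master's thesis asserts that black-boxing preserves composition of functional open $\Q$-nets for every Lawvere theory $\Q$. We show that this fails in general and determine its exact range. For injective legs it holds if and only if substitutions into disjoint sets of variables can be merged uniquely. Among theories with a single constant, these are exactly the theories of modules over a rig. For every theory with the merging property we prove a composition formula that allows arbitrary legs and replaces functionality by the absence of feedback. We then remove all hypotheses on the nets: the reachability relation of a composite is determined by those of its parts, by any rule at all, if and only if the (nontrivial) theory is affine. For Petri nets we find exactly which boundaries guarantee compositionality. This refutes a conjecture of Baez and Master as stated and proves its sharp form.
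\end{abstract}

\section{Introduction}

\begin{quote}
The engineer is given a sealed box that has terminals for input [\ldots] and terminals for output, from which he may observe what he can. --- \cite{ashby}
\end{quote}

A network made of two pieces is easiest to study when each piece can be sealed, so that only what passes between its terminals has to be remembered. This paper determines the kinds of network for which nothing is lost by sealing the pieces before joining them.

\subsubsection*{Black-boxing Open Networks}

Meseguer and Montanari showed that the executions of a Petri net form a monoidal category \cite{monoids}. Master extended this to $\Q$-nets, whose markings lie in a free model $M(S)$ of a Lawvere theory $\Q$ \cite{qnets}. Each $\Q$-net $P$ has a category of executions $FP$. An open $\Q$-net $P\maps X\to Y$ also has functions, its ``legs'', from $X$ and $Y$ to its places, and open nets are composed by gluing places \cite{structured,open,thesis}. The black-boxing $\blacksquare P(x,y)$ is the set of executions from a marking $x$ of $X$ to a marking $y$ of $Y$. Running $P$ and then $N\maps Y\to Z$ gives a comparison
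\[
\alpha\maps \coprod_{y\in M(Y)} \blacksquare P(x,y)\times\blacksquare N(y,z)\longrightarrow \blacksquare(N\circ P)(x,z).
\]

Following Zaitsev and Sleptsov \cite{zaitsev}, an open net is ``functional'' if no transition produces an input or consumes an output. The compositionality theorem of \cite[\S4.3]{thesis} states that $\alpha$ is a bijection for functional nets, for every $\Q$. Versions for graphs and for matrices over a quantale appear in \cite[\S2.4, \S6.3]{thesis}. Baez and Master had earlier conjectured the corresponding statement for the reachability relations of functional, or ``one-way'', Petri nets \cite{open}.

There are two obstructions to these statements. The first comes from the legs.

\begin{expl}\label{ex:legs}
Let $P$ have places $x,p,p'$, input $x$, and one transition $x\to p$. Let $N$ have places $q,q',z$, output $z$, and one transition $q'\to z$. Send the points $1,2,3$ of $Y$ to $p,p',p'$ in $P$ and to $q,q,q'$ in $N$. Both nets are functional. Gluing identifies $p,q,p',q'$, so the composite has an execution from $x$ to $z$. But $\blacksquare P(x,y)$ is nonempty only for $y=1$, and $\blacksquare N(y,z)$ only for $y=3$. This works for Petri nets, graphs and Boolean matrices alike.
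\end{expl}

The second comes from the theory, and it persists when all legs are injective.

\begin{expl}\label{ex:prenet}
Let $\Q$ be the theory of monoids, so that $\Q$-nets are pre-nets. Take $X=\{x\}$, $Y=\{y_1,y_2\}$, $Z=\{z\}$, and the functional nets with transitions
\[
P:\quad x\to a\,y_1\,b,\quad ab\to y_2; \qquad\qquad N:\quad y_1\to\varepsilon,\quad y_2\to z,
\]
where $\varepsilon$ is the empty word. The composite has the execution $x\to ay_1b\to ab\to y_2\to z$. In $P$ alone, $x$ reaches no marking of $Y$.
\end{expl}

\subsubsection*{Compositional Theories}

Our main result, Theorem \ref{thm:main}, says that $\alpha$ is a bijection for functional nets with injective legs \emph{if and only if} $\Q$ is ``decoupled''. This means that substitutions into two disjoint sets of variables always form a pullback square. For such theories the conclusion holds for all ``feedback-free'' pairs, and only one of the two glued legs needs to be injective. Proposition \ref{prop:glue} gives an exact formula for arbitrary legs, and Theorem \ref{thm:constants} lists all decoupled theories that have a constant.

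One would most like a composition rule with no hypothesis on the nets. Theorem \ref{thm:affine} settles when there is one. If $\Q$ is affine, as the theory of abelian groups is, then the reachability relations of all open $\Q$-nets compose as relations. For every other nontrivial theory they do not compose by any rule. For nets with injective legs, the theories considered in \cite{thesis} behave as follows.

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
 & & \multicolumn{2}{c|}{\textbf{is $\alpha$ a bijection for}}\\
\textbf{theory} & \textbf{nets} & \textbf{functional nets?} & \textbf{all nets?}\\
\hline
abelian groups & integer nets & yes & yes\\
no operations & graphs & yes & no\\
commutative monoids & Petri nets & yes & no\\
semilattices & elementary net systems & yes & no\\
$k$-idempotent monoids & $k$-safe nets & yes & no\\
monoids & pre-nets & no & no\\
groups & group nets & no & no\\
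\hline
\end{tabular}
\end{center}

Other authors obtain exact composition by keeping more than the black box. Baldan, Corradini, Ehrig and Heckel keep the processes of an open Petri net \cite{bceh}. Rathke, Soboci\'nski and Stephens keep an automaton of boundary interactions \cite{rss}. Master's later work on shortest paths keeps the distances between all pairs of vertices \cite{shortest}. The squares in our criterion are familiar from the axioms of an effectus \cite{effectus}, and affine theories are classical \cite{herrmann,johnstone}. To our knowledge neither has been connected with black-boxing before.

\subsubsection*{Outline of the Paper}

In Section \ref{sec:opsem} we present $FP$ by generators and relations and prove two lemmas on rearranging executions. In Section \ref{sec:functional} we prove the main theorem and classify decoupled theories. In Section \ref{sec:all} we treat arbitrary open nets, and in Section \ref{sec:petri} we specialize to Petri nets. Appendix \ref{app} states the results from universal algebra that we use.

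\section{Operational Semantics of $\Q$-Nets}\label{sec:opsem}

In this section $\Q$ is any Lawvere theory. In Section \ref{sec:steps} we describe executions as paths of steps. In Section \ref{sec:lift} we give conditions under which they can be lifted along a change of places and sorted into two phases.

\subsection{Executions as Paths of Steps}\label{sec:steps}

We write $M(S)$ for the free model on a set $S$. Its elements are \define{terms}, and the elements of $M(\emptyset)$ are \define{constants}. For $A\subseteq S$ the map $M(A)\to M(S)$ is injective, since it has a retraction when $M(A)$ is nonempty, and we treat it as an inclusion. A \define{substitution} is a function $f\maps A'\to M(A)$; functions $A'\to A$ are a special case. We write $c[f]$ for the term obtained from $c$ by replacing each $a\in A'$ with $f(a)$ and leaving all other variables alone.

\begin{defn}[\cite{qnets}]
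A \define{$\Q$-net} $P$ consists of a set $S$ of \define{places}, a set $T$ of \define{transitions}, and substitutions $s,t\maps T\to M(S)$. A \define{$\Q$-category} is a model of $\Q$ in $\mathsf{Cat}$. The \define{operational semantics} $FP$ is the $\Q$-category freely generated by an object for each place and a morphism $s(\tau)\to t(\tau)$ for each transition $\tau$.
\end{defn}

A \define{step} of $P$ is a term $c\in M(S+T)$, regarded as an arrow $c[s]\to c[t]$. Suppose that $e$ is a term in $S$ and several disjoint copies of sets of transitions. For $a_1,\dots,a_n\in\{s,t,\bu\}$, we obtain $e\at{a_1,\dots,a_n}$ by applying $a_r$ to the $r$th copy. The symbol $\bu$ means that the copy is kept, and kept copies of the same set are identified. We write $\ell T$ for $\ell$ disjoint copies of $T$.

The following presentation is close to the proof terms of rewriting logic \cite{meseguer}.

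\begin{prop}\label{prop:present}
The category $FP$ has object set $M(S)$ and is generated by the steps, subject to the relations
\begin{align}
u&=1_u && \text{for } u\in M(S),\tag{R1}\\
e\at{\bu,\bu}&=e\at{t,\bu}\circ e\at{\bu,s} && \text{for } e\in M(S+2T).\tag{R2}
\end{align}
\end{prop}

\begin{proof}
Put $K_n=M(S+T\times\{1,\dots,n\})$. For a monotone map $\theta\maps[m]\to[n]$, let $K_n\to K_m$ be the homomorphism that fixes $S$ and sends $(\tau,r)$ to
\[
t(\tau)\ \text{ if } r\le\theta(0),\qquad (\tau,r')\ \text{ if }\theta(r'-1)<r\le\theta(r'),\qquad s(\tau)\ \text{ if } r>\theta(m).
\]
This makes $K$ a simplicial model of $\Q$, and the category $D$ with the stated presentation is its fundamental category. The fundamental category functor preserves finite products \cite{cisinski}. Hence $D$ is a $\Q$-category whose operations act on steps as in $K_1$, and $D^n$ is generated by $n$-tuples of steps.

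Suppose that compatible images of the places and transitions are chosen in a $\Q$-category $C$. A $\Q$-functor $D\to C$ extending this choice must send a step to its value in the model of morphisms of $C$, with places read as identities. These values satisfy (R1) and (R2), because identities and composition in $C$ are homomorphisms. The resulting functor preserves the operations, since it does so on tuples of steps. Thus $D$ has the universal property of $FP$.
\end{proof}

An \define{invariant} of $P$ assigns elements of some model to the places, so that $s(\tau)$ and $t(\tau)$ have the same value for every $\tau$. By Proposition \ref{prop:present}, an invariant gives the same value to the two ends of every morphism of $FP$.

\subsection{Lifting and Factoring Executions}\label{sec:lift}

A substitution $h\maps S\to M(S')$ turns $P$ into a net $h_*P$ with places $S'$ and transitions $s(\tau)[h]\to t(\tau)[h]$. The rule $c\mapsto c[h]$ defines a functor $h_*\maps FP\to F(h_*P)$. The \define{source} of a term in several copies of $T$ is obtained by applying the source map to every copy.

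\begin{defn}
The net $P$ \define{lifts along} $h$ if the following holds for $\ell=1,2$. Given $u\in M(S)$ and $d\in M(S'+\ell T)$ with source $u[h]$, there is exactly one $e\in M(S+\ell T)$ with source $u$ and $e[h]=d$. It \define{weakly lifts} if there is at least one.
\end{defn}

\begin{lem}\label{lem:lift}
If $P$ lifts along $h$, then each morphism of $F(h_*P)$ with source $u[h]$ is the image of exactly one morphism of $FP$ with source $u$. If $P$ weakly lifts, it is the image of at least one.
\end{lem}

\begin{proof}
By the case $\ell=1$, a path of steps starting at $u[h]$ lifts, one step at a time, to a path starting at $u$. This gives existence.

If $P$ lifts along $h$, the lifted path is unique. It then suffices to show that changing a path by one relation changes its lift by one relation. For (R1), the lift at $v$ of the step $v[h]$ is the step $v$. For (R2), let $d\in M(S'+2T)$ have source $v[h]$ and let $e$ be its lift with source $v$. The two sides of the relation for $d$ lift to the two sides of the relation for $e$. These end at the same object, so the rest of the path has the same lift in both cases.
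\end{proof}

Now let $P$ and $N$ be nets with the same places $S$, and let $P\cup N$ be the net on $S$ with transitions $T_P+T_N$. Let $P^\ell$ be $P$ with the elements of $\ell T_N$ adjoined as new \emph{places}. The objects of $FP^1$ are then the steps of $N$. Let $t_\ell\maps S+\ell T_N\to M(S)$ fix $S$ and apply $t$ to each copy of $T_N$, so that $(t_\ell)_*P^\ell=P$.

\begin{lem}\label{lem:factor}
If $P^\ell$ lifts along $t_\ell$ for $\ell=1,2$, then each morphism of $F(P\cup N)$ equals $n\circ p$ for exactly one composable pair of morphisms $p$ in $FP$ and $n$ in $FN$. If $P^1$ weakly lifts along $t_1$, there is at least one such pair.
\end{lem}

\noindent The proof amounts to constructing a distributive law between $FP$ and $FN$, as in \cite{rw}. For uniqueness we use van der Waerden's method of letting the generators act on normal forms.

\begin{proof}
For $e\in M(S+T_P+T_N)$, relation (R2) in $F(P\cup N)$ gives
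\begin{equation}\label{eq:inter}
e\at{\bu,t}\circ e\at{s,\bu}=e\at{t,\bu}\circ e\at{\bu,s},
\end{equation}
since both sides equal $e$. Let $s_*,t_*\maps FP^1\to FP$ apply $s$ or $t$ to the new places. Equation \eqref{eq:inter} says that
\[
t_*(q)\circ c=c'\circ s_*(q)
\]
for each step $q\maps c\to c'$ of $P^1$, and hence for each morphism of $FP^1$. If $c$ is a step of $N$ and $p$ is a morphism of $FP$ starting at $c[t]$, Lemma \ref{lem:lift} gives $q\maps c\to c'$ with $t_*(q)=p$. Thus $p\circ c=c'\circ s_*(q)$. Every morphism of $F(P\cup N)$ is a composite of steps of $P$ and steps of $N$, so existence follows by induction.

For uniqueness we first show that $F(P\cup N)$ is presented by the steps of $P$ and of $N$, subject to the relations of $FP$, those of $FN$, and \eqref{eq:inter}. In the category with this presentation, represent a step $e$ of $P\cup N$ by $e\at{t,\bu}\circ e\at{\bu,s}$. Relation (R1) is clear. For $e\in M(S+T_P+T_N+T_P+T_N)$, relation (R2) is the calculation
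\begin{align*}
&e\at{t,t,t,\bu}\circ e\at{t,t,\bu,s}\circ e\at{t,\bu,s,s}\circ e\at{\bu,s,s,s}\\
&\quad=e\at{t,t,t,\bu}\circ e\at{t,\bu,t,s}\circ e\at{t,s,\bu,s}\circ e\at{\bu,s,s,s}\\
&\quad=e\at{t,\bu,t,\bu}\circ e\at{\bu,s,\bu,s},
\end{align*}
which uses \eqref{eq:inter} in the middle and then (R2) in $FN$ and $FP$. So the two presentations agree.

Fix $z\in M(S)$. Let $H(u)$ be the set of pairs $(p,n)$ with $p\maps u\to v$ in $FP$ and $n\maps v\to z$ in $FN$, for some $v$. For a step $b$ of $P$ and a step $c$ of $N$, each with target $u$, define
\[
(p,n)\cdot b=(p\circ b,\,n),\qquad (p,n)\cdot c=(s_*(q),\,n\circ c'),
\]
where $q\maps c\to c'$ is the unique morphism starting at $c$ with $t_*(q)=p$. We check that these rules respect the presentation.
\begin{itemize}
\item The relations of $FP$ clearly hold. So does (R1) for $N$, because for $c\in M(S)$ the lift of $p$ is $p$ itself.
\item For (R2) in $FN$, let $e\in M(S+2T_N)$ and let $p$ start at $e\at{t,t}$. Lift $p$ along $t_2$ to $q\maps e\to e'$ in $FP^2$. The substitutions $\at{a_1,a_2}$ give functors from $FP^2$ to $FP^1$ or $FP$. The morphism $q\at{t,\bu}$ lifts $p$ at $e\at{t,\bu}$, and $q\at{\bu,s}$ lifts $q\at{t,s}$ at $e\at{\bu,s}$. Hence
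\[
(p,n)\cdot e\at{t,\bu}\cdot e\at{\bu,s}=\big(q\at{s,s},\ n\circ e'\at{t,\bu}\circ e'\at{\bu,s}\big).
\]
This equals $(p,n)\cdot e\at{\bu,\bu}$, because $q\at{\bu,\bu}$ lifts $p$ at $e\at{\bu,\bu}$.
\item For \eqref{eq:inter}, regard $e$ as a step of $P^1$ from $e\at{s,\bu}$ to $e\at{t,\bu}$. If $q\maps e\at{t,\bu}\to c'$ lifts $p$, then $q\circ e$ lifts $p\circ e\at{\bu,t}$. So both sides send $(p,n)$ to $(s_*(q)\circ e\at{\bu,s},\,n\circ c')$.
\end{itemize}
Thus $H$ is a presheaf on $F(P\cup N)$. Identities lift to identities, so $(1_z,1_z)\cdot(n\circ p)=(p,n)$. The composite therefore determines the pair.
\end{proof}

\section{Compositionality of Functional $\Q$-Nets}\label{sec:functional}

In Section \ref{sec:bb} we find the theories for which black-boxing preserves composition of functional nets. In Section \ref{sec:class} we describe these theories explicitly.

\subsection{Black-boxing and Feedback-free Pairs}\label{sec:bb}

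\begin{defn}[\cite{open,thesis}]
An \define{open $\Q$-net} $P\maps X\to Y$ is a $\Q$-net with \define{legs} $i\maps X\to S$ and $o\maps Y\to S$. It is \define{functional} if $t(T)\subseteq M(S\setminus iX)$ and $s(T)\subseteq M(S\setminus oY)$. Its \define{black-boxing} and its \define{reachability relation} are
\[
\blacksquare P(x,y)=FP(x[i],y[o]),\qquad \Reach(P)=\{(x,y)\in M(X)\times M(Y)\mid\blacksquare P(x,y)\ne\emptyset\}.
\]
\end{defn}

Given $P\maps X\to Y$ and $N\maps Y\to Z$, we call $o\maps Y\to S_P$ and $i\maps Y\to S_N$ the \define{inner legs}. Let $j\maps S_P\to S$ and $k\maps S_N\to S$ form their pushout. The composite is $N\circ P=j_*P\cup k_*N$, and the comparison $\alpha$ sends $(y,p,n)$ to $k_*n\circ j_*p$. We say that the pair \define{preserves reachability} if $\Reach(N\circ P)=\Reach(N)\circ\Reach(P)$. This holds whenever $\alpha$ is surjective.

\begin{defn}
Subsets $A\subseteq S_P$ and $B\subseteq S_N$ are \define{separated} if
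\begin{itemize}
\item $jA\cap kB=\emptyset$,
\item $j$ identifies no point of $A$ with another point of $S_P$, and
\item $k$ identifies no point of $B$ with another point of $S_N$.
\end{itemize}
The pair $P,N$ is \define{feedback-free} if $s(T_P)\subseteq M(A)$ and $t(T_N)\subseteq M(B)$ for some separated $A$ and $B$.
\end{defn}

\noindent For injective inner legs, this asks only that no place be both produced by $N$ and consumed by $P$. Any two functional nets are feedback-free, with $A=S_P\setminus oY$ and $B=S_N\setminus iY$.

\begin{defn}\label{def:dec}
The theory $\Q$ is \define{decoupled} if, for all substitutions $f\maps A'\to M(A)$ and $g\maps B'\to M(B)$, the square
\[
\begin{tikzcd}
M(A'+B')\ar[r,"{[g]}"]\ar[d,"{[f]}",swap] & M(A'+B)\ar[d,"{[f]}"]\\
M(A+B')\ar[r,"{[g]}",swap] & M(A+B)
\end{tikzcd}
\]
is a pullback. That is, whenever $c[g]=d[f]$, there is exactly one $e$ with $e[f]=c$ and $e[g]=d$. The theory is \define{weakly decoupled} if there is always at least one.
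\end{defn}

\noindent Each term involves finitely many variables, so it is enough to check finite sets.

\begin{thm}\label{thm:main}
For a Lawvere theory $\Q$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Q$ is decoupled.
\item[(b)] $\alpha$ is a bijection for every feedback-free pair with at least one injective inner leg.
\item[(c)] $\alpha$ is a bijection for every pair of finite functional open $\Q$-nets with injective legs.
\end{enumerate}
The following are also equivalent.
\begin{enumerate}
\item[(a$'$)] $\Q$ is weakly decoupled.
\item[(b$'$)] $\alpha$ is surjective for every pair as in (b).
\item[(c$'$)] Every pair as in (c) preserves reachability.
\end{enumerate}
\end{thm}

\noindent We deduce sufficiency from a formula that is valid for arbitrary legs. Put
\[
W=\{(v,w)\in M(S_P)\times M(S_N)\mid v[j]=w[k]\},
\]
and define $\gamma\maps M(Y)\to W$ by $\gamma(y)=(y[o],y[i])$.

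\begin{prop}\label{prop:glue}
Let $\Q$ be decoupled and let $P,N$ be feedback-free. For all $u\in M(S_P)$ and $u'\in M(S_N)$, the map
\[
\beta\maps\coprod_{(v,w)\in W}FP(u,v)\times FN(w,u')\longrightarrow F(N\circ P)(u[j],u'[k]),\qquad (p,n)\mapsto k_*n\circ j_*p,
\]
is a bijection. If $\Q$ is only weakly decoupled, $\beta$ is surjective. In both cases $W\subseteq M(oY)\times M(iY)$.
\end{prop}

\begin{proof}
Consider a net with places $A+D'$ whose sources lie in $M(A)$. It lifts along $1_A+g$ for every $g\maps D'\to M(D)$. Indeed, this is Definition \ref{def:dec} for $g$ and the substitution $f\maps A+\ell T\to M(A)$ that fixes $A$ and applies $s$ to each copy of $T$. We choose separated $A,B$ for the given pair and use this observation three times.
\begin{itemize}
\item The sources of $j_*P$ lie in $M(jA)$ and the targets of $k_*N$ lie in $M(S\setminus jA)$. So Lemma \ref{lem:factor} applies to $j_*P$ and $k_*N$. Each morphism $u[j]\to u'[k]$ is uniquely $\bar n\circ\bar p$, with $\bar p$ in $F(j_*P)$ and $\bar n$ in $F(k_*N)$.
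\item The map $j$ is a bijection $A\to jA$ together with a function $S_P\setminus A\to S\setminus jA$. By Lemma \ref{lem:lift}, $\bar p=j_*p$ for a unique $p\maps u\to v$.
\item Exchanging $s$ and $t$ replaces $FN$ by its opposite. The same argument then gives $\bar n=k_*n$ for a unique $n\maps w\to u'$.
\end{itemize}
The morphisms $j_*p$ and $k_*n$ are composable exactly when $(v,w)\in W$, so $\beta$ is a bijection. In the weak case the same steps give existence.

Finally, write $S_P=C+oY$, so that $S=C+kS_N$. For $(v,w)\in W$, apply Definition \ref{def:dec} to $f\maps\emptyset\to M(C)$ and $g=j|_{oY}\maps oY\to kS_N$, with $c=v$ and $d=w[k]$. This gives $v\in M(oY)$. In the same way $w\in M(iY)$.
\end{proof}

Thus, for a decoupled theory, $\blacksquare(N\circ P)$ is computed from $\blacksquare P$, $\blacksquare N$ and the inner legs, even in cases like Example \ref{ex:legs}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
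An element of the domain of $\alpha$ is an element of the domain of $\beta$ together with a preimage of its index $(v,w)$ under $\gamma$. Suppose that $o$ is injective; the other case is symmetric. Then $S_P=C+Y$ and $S=C+S_N$, and $\gamma$ is the map to the pullback in Definition \ref{def:dec} for $f\maps\emptyset\to M(C)$ and $g=i$. So Proposition \ref{prop:glue} gives (a)$\Rightarrow$(b) and (a$'$)$\Rightarrow$(b$'$). The implications (b)$\Rightarrow$(c) and (b$'$)$\Rightarrow$(c$'$) are immediate.

For the converses, take $f,g,c,d$ as in Definition \ref{def:dec}, with all sets finite. Put $X=\{x\}$, $Y=A'+B'$ and $Z=\{z\}$, and define two nets by
\[
\begin{array}{llll}
P: & \text{places } \{x\}+A+Y, & \lambda\maps x\to c, & \varphi_a\maps f(a)\to a\quad(a\in A'),\\[2pt]
N: & \text{places } Y+B+\{z\}, & \rho\maps d\to z, & \psi_b\maps b\to g(b)\quad(b\in B').
\end{array}
\]
They are finite and functional, and their legs are inclusions. Write $[\varphi]$ and $[\psi]$ for the substitutions $a\mapsto\varphi_a$ and $b\mapsto\psi_b$. The composite net has the execution
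\[
\mu\maps\quad x\xrightarrow{\ \lambda\ }c\xrightarrow{\ c[\psi]\ }c[g]=d[f]\xrightarrow{\ d[\varphi]\ }d\xrightarrow{\ \rho\ }z.
\]

Assume (c$'$). Then some $e\in M(Y)$ has $(x,e)\in\Reach(P)$ and $(e,z)\in\Reach(N)$. Sending $x$ to $c$ and each $a\in A'$ to $f(a)$, and fixing the other places, is an invariant of $P$. Hence $e[f]=c$. Sending $z$ to $d$ and each $b\in B'$ to $g(b)$ is likewise an invariant of $N$, so $e[g]=d$. This proves (a$'$).

Assume (c). Such an $e$ exists, since (c) implies (c$'$). Each such $e$ gives an element $(e,\ e[\varphi]\circ\lambda,\ \rho\circ e[\psi])$ of the domain of $\alpha$. By \eqref{eq:inter} we have $e[\psi]\circ e[\varphi]=d[\varphi]\circ c[\psi]$, so $\alpha$ sends this element to $\mu$. Since $\alpha$ is injective, $e$ is unique.
\end{proof}

\subsection{Decoupled Theories}\label{sec:class}

\begin{thm}\label{thm:constants}
If $\Q$ has a constant, the following are equivalent.
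\begin{enumerate}
\item[(a)] $\Q$ is decoupled.
\item[(b)] $\Q$ is weakly decoupled.
\item[(c)] There are a rig $R$ and an $R$-module $C$, which is a group under addition, such that $\Q$ is the theory of $R$-modules equipped with a linear map from $C$.
\end{enumerate}
In particular, a theory with exactly one constant is decoupled if and only if it is the theory of modules over a rig.
\end{thm}

\begin{proof}
Assume (c), so that $M(S)=C\oplus R^S$ for finite $S$. The substitutions $f$ and $g$ extend to linear maps $(f_0,f_1)\maps R^{A'}\to C\oplus R^A$ and $(g_0,g_1)\maps R^{B'}\to C\oplus R^B$. The equation $c[g]=d[f]$ says that $c=(\kappa_1,f_1\xi,\eta)$ and $d=(\kappa_2,\xi,g_1\eta)$ with $\kappa_1+g_0\eta=\kappa_2+f_0\xi$. The unique solution is $e=(\kappa_1-f_0\xi,\xi,\eta)$. So (c) implies (a), which implies (b).

Assume (b). We use a version of the Eckmann--Hilton argument. Call a binary operation a \define{sum at} a constant $\kappa$ if $\kappa$ is a two-sided unit for it. Every $\kappa$ has a sum: apply Definition \ref{def:dec} with $A=B=\emptyset$, $A'=\{a\}$, $B'=\{b\}$, $f(a)=g(b)=\kappa$, $c=b$ and $d=a$.

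Let $u$ be an $n$-ary operation, let $+_r$ be a sum at $\kappa_r$ for $1\le r\le n$, and put $\kappa=u(\vec\kappa)$. We claim that some sum $*$ at $\kappa$ satisfies
\begin{equation}\label{eq:EH}
u(a_1+_1b_1,\dots,a_n+_nb_n)=u(\vec a)*u(\vec b).
\end{equation}
Apply Definition \ref{def:dec} to $f(\xi)=u(\vec a)$ and $g(b_r)=\kappa_r$, taking $c$ to be the left side of \eqref{eq:EH} and $d=\xi$. We obtain a term $e(\xi,\vec b)$ with
\[
e(u(\vec a),\vec b)=u(a_1+_1b_1,\dots,a_n+_nb_n),\qquad e(\xi,\vec\kappa)=\xi.
\]
Setting $\vec a=\vec\kappa$ gives $e(\kappa,\vec b)=u(\vec b)$. So we may apply the definition again to $f(\xi)=\kappa$ and $g(\eta)=u(\vec b)$, with $c=\eta$ and $d=e$. We obtain a term $\xi*\eta$ with $\kappa*\eta=\eta$ and $\xi*u(\vec b)=e(\xi,\vec b)$. Setting $\vec b=\vec\kappa$ gives $\xi*\kappa=\xi$, and the claim follows.

Let $+_1$ and $+_2$ be sums at the same $\kappa$, and take $u=+_1$ in \eqref{eq:EH}. Setting $a_2=b_2=\kappa$ shows that $*$ is $+_1$. Setting $a_1=b_1=\kappa$ shows that $*$ is $+_2$. So each $\kappa$ has a unique sum $+_\kappa$. It equals its opposite, so it is commutative. It is associative by \eqref{eq:EH} with $u=+_\kappa$ and $b_1=\kappa$.

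Fix a constant $0$ and write $+$ for $+_0$. For $u=+$ and $\vec\kappa=(\kappa,0)$, equation \eqref{eq:EH} reads
\[
(a_1+_\kappa b_1)+(a_2+b_2)=(a_1+a_2)+_\kappa(b_1+b_2).
\]
Setting $a_2=\kappa$ and the other variables to $0$ gives $(0+_\kappa0)+\kappa=0$. Hence $C=M(\emptyset)$ is an abelian group under $+$.

By \eqref{eq:EH}, every operation with $u(0,\dots,0)=0$ is additive. So the unary operations that fix $0$ form a rig $R$ under addition and composition, and every model is an $R$-module with a linear map from $C$. For any operation $u$, put $\kappa=u(0,\dots,0)$. Then $u-\kappa$ is additive, so
\[
u(\vec a)=\kappa+r_1(a_1)+\dots+r_n(a_n)
\]
with $r_1,\dots,r_n\in R$. Setting variables to $0$ recovers $\kappa$ and $r_1,\dots,r_n$, so this expression is unique. Substitution into such expressions is computed by the module laws, which proves (c).
\end{proof}

Petri nets, integer nets, elementary net systems and $k$-safe nets come from modules over $\N$, $\mathbb Z$, the Boolean rig and $\N/(k=1)$, so their theories are decoupled. The theories of monoids and groups have a noncommutative sum, so they are not even weakly decoupled. Without constants there are further examples.

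\begin{expl}
The theory of semigroups is decoupled. Cut the word $c[g]=d[f]$ into maximal blocks of letters from $A$ and from $B$. These correspond to the blocks of $c$ and of $d$, and $e$ must consist of the $A'$-blocks of $d$ and the $B'$-blocks of $c$.

The same argument works for monoids when no value of $f$ or $g$ is empty. The proof of (a)$\Rightarrow$(b) in Theorem \ref{thm:main} uses only substitutions whose values are variables, sources of $P$ or targets of $N$. So (b) holds for those pairs of pre-nets in which the sources of $P$ and the targets of $N$ are nonempty words.
\end{expl}

\begin{expl}
The theory of one commutative binary operation is weakly decoupled. View $c[g]=d[f]$ as a binary tree. Then $c$ arises by collapsing subtrees with leaves in $B$, and $d$ by collapsing subtrees with leaves in $A$. These subtrees are disjoint, and collapsing all of them gives $e$. The theory is not decoupled: the terms $(a_1b_1)(a_2b_2)$ and $(a_1b_2)(a_2b_1)$ agree after identifying $a_1$ with $a_2$, and also after identifying $b_1$ with $b_2$. So the two halves of Theorem \ref{thm:main} describe different classes of theories.
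\end{expl}

\begin{expl}
The theory of actions of a monoid $R$ is decoupled, because $M(S)=R\times S$ preserves coproducts. The trivial monoid gives graphs.

Now let $R$ be a quantale. An $R$-matrix $G$ gives a net with a transition $a\to G(a,b)\cdot b$ for each nonzero entry. The solution $G^*(a,b)$ of the algebraic path problem is the join of all $r$ such that $a$ reaches $r\cdot b$. Since multiplication distributes over joins, Proposition \ref{prop:glue} gives the correct form of the theorem of \cite[\S6.3]{thesis} for arbitrary legs. For functional open matrices $G\maps X\to Y$ and $H\maps Y\to Z$, with outer legs suppressed,
\[
(H\circ G)^*(x,z)=\bigvee_{\substack{y,y'\in Y\\ j(oy)=k(iy')}}G^*(x,oy)\,H^*(iy',z).
\]
\end{expl}

\section{Compositionality of Arbitrary $\Q$-Nets}\label{sec:all}

In this section we drop all hypotheses on the nets, and we allow any rule for composing reachability relations.

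\begin{defn}
A \define{Mal'cev operation} is a ternary operation with $m(a,b,b)=a=m(b,b,a)$. The theory $\Q$ is \define{affine} if
\begin{itemize}
\item it has a Mal'cev operation that commutes with every operation $u$, meaning that
\[
m\big(u(\vec a),u(\vec b),u(\vec c)\big)=u\big(m(a_1,b_1,c_1),\dots,m(a_n,b_n,c_n)\big),
\]
\item and it has a constant whenever some unary operation satisfies the identity $u(a)=u(b)$.
\end{itemize}
\end{defn}

\noindent The first condition is the usual one \cite{herrmann,johnstone}. The second only concerns whether the empty set is a model. Modules and affine spaces over a nonzero ring are examples, with $m(a,b,c)=a-b+c$.

\begin{thm}\label{thm:affine}
If $\Q$ has a model with at least two elements, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Q$ is affine.
\item[(b)] $\alpha$ is a bijection for every pair of open $\Q$-nets with at least one injective inner leg.
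\item[(c)] Every pair of open $\Q$-nets, with arbitrary legs, preserves reachability.
\item[(d)] For all $P,P'\maps X\to Y$ and $N\maps Y\to Z$ with injective legs, $\Reach(P)=\Reach(P')$ implies $\Reach(N\circ P)=\Reach(N\circ P')$.
\end{enumerate}
\end{thm}

\noindent The proof uses two lemmas. The first gives the positive direction.

\begin{lem}\label{lem:affine}
If $\Q$ is affine, then $\beta$ is a bijection and $\gamma$ is surjective for every pair of open $\Q$-nets. If an inner leg is injective, $\gamma$ is a bijection.
\end{lem}

\begin{proof}
We display the variables of a term in blocks. A single term written in a block is substituted for every variable of that block.

We first show that every net lifts along every $h\maps S\to M(S')$. Replacing $T$ by $\ell T$, we may take $\ell=1$. Put $s'=s[h]$, and suppose that $d(S',T)$ satisfies $d(S',s')=u[h]$. Define
\begin{equation}\label{eq:afflift}
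e=m\big(d(u,T),\,d(u,s),\,u\big).
\end{equation}
Its source is $u$. Because $m$ commutes with $d$,
\[
e[h]=m\big(d(u[h],T),\,d(u[h],s'),\,d(S',s')\big)=d(S',T).
\]
Now let $e'(S,T)$ be any lift, and let $h_u$ be $h$ with $u$ substituted for every variable of $S'$. The right side of \eqref{eq:afflift} equals $m\big(e'(h_u,T),e'(h_u,s),e'(S,s)\big)=e'(S,T)$. So the lift is unique. The three steps in the proof of Proposition \ref{prop:glue} now apply to any pair, and $\beta$ is a bijection.

Suppose that $o$ is injective, and write $S_P=C+Y$. An element of $W$ is a pair with $v(C,i)=w$ in $M(C+S_N)$. If $M(Y)$ is empty, then $Y=\emptyset$ and there are no constants. The equation $v=w$ would make $v(a,\dots,a)$ independent of $a$, so $W$ is empty too. Otherwise choose $u\in M(Y)$. Substituting $u$ for the variables of $S_N$ gives $v(C,u)=w(u)=v(u,u)$. Therefore
\[
v(C,Y)=m\big(v(C,u),\,v(u,u),\,v(u,Y)\big)=v(u,Y)\in M(Y),
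\]
and $v$ is the unique preimage of $(v,w)$. The case where $i$ is injective is symmetric.

Suppose next that both inner legs are surjective. Then $M(S_P)$ and $M(S_N)$ are quotients of $M(Y)$ by congruences $\theta$ and $\theta'$, and $M(S)$ is the quotient by their join. This join is the relational composite of $\theta$ and $\theta'$ by Theorem \ref{thm:malcev}, which says that $\gamma$ is surjective.

In general, factor each inner leg as a surjection followed by an injection. This divides the pushout into four pushout squares. One is a pushout of two surjections, and each of the others has an injective leg. We have shown that $M$ sends each of them to a weak pullback. Weak pullbacks paste, so $\gamma$ is surjective.
\end{proof}

For the converse we isolate the following property of a theory.
\begin{equation}\tag{I}
\text{If $u(\vec a,z,\dots,z)=z$ is an identity, then so is $u(\vec a,\vec y)=u(\vec a\,',\vec y)$.}
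\end{equation}

\begin{lem}\label{lem:central}
If $\Q$ satisfies \textup{(I)}, then any Mal'cev operation $m$ commutes with every operation.
\end{lem}

\begin{proof}
In this proof all letters used as arguments, except $z$, denote tuples. For any term $r(a,y)$, the term $m(r(a,y),r(a,y'),z)$ becomes $z$ when the variables of $y$ and $y'$ are set to $z$. By (I) it is unchanged when $a$ is replaced by $a'$. Setting $z=r(a',y')$ gives
\[
m\big(r(a,y),\,r(a,y'),\,r(a',y')\big)=r(a',y).
\]
Given an operation $u$, take $r((b,c),y)=u(m(y,b,c))$, with $m$ applied coordinatewise. With $a=(b,b)$, $a'=(b,c)$ and $y'=b$, the last equation becomes $m(u(y),u(b),u(c))=u(m(y,b,c))$.
\end{proof}

We also use the \define{zig-zag} from the introduction of \cite{thesis}. It has $X=\{x\}$, $Y=\{y_1,y_2,y_3\}$, $Z=\{z\}$, no other places, and transitions
\[
P_0:\quad x\to y_1,\quad y_2\to y_3;\qquad\qquad N_0:\quad y_1\to y_2,\quad y_3\to z.
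\]

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Lemma \ref{lem:affine} shows that (a) implies (b) and (c). Each of these implies (d).

Assume (d). For $P\maps X\to Y$, let $P^\flat$ be the open net with places $X+Y$ and one transition $w\to v$ for each $(w,v)\in\Reach(P)$. Choosing an execution for each such pair gives a $\Q$-functor $FP^\flat\to FP$, so $\Reach(P^\flat)=\Reach(P)$. For nets with injective legs, (d) therefore gives:
\begin{quote}
$(*)$\quad If $(x,z)\in\Reach(N\circ P)$, then every invariant of $N\circ P^\flat$ gives $x$ and $z$ the same value.
\end{quote}
We apply this to three pairs of nets.

\emph{Constants.} Suppose that $u(a)=u(b)$ is an identity and that there are no constants. Take $Y=\emptyset$. Let $P$ have the one transition $x\to u(a)$, and let $N$ have the one transition $u(b)\to z$. Then $x$ reaches $z$ in $N\circ P$. But $M(Y)$ is empty, so $P^\flat$ has no transitions, and an invariant of $N\circ P^\flat$ may give $x$ any value. In a model with two distinct elements this contradicts $(*)$.

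\emph{Property \textup{(I)}.} Suppose that $u(\vec a,z,\dots,z)=z$. Let $Y$ be the set of variables $\vec y$. Let $P$ have places $x,\vec a,\vec y$ and the one transition $x\to u(\vec a,\vec y)$. Let $N$ have places $\vec y,z$ and a transition $y\to z$ for each $y\in Y$. Then $x$ reaches $z$ in $N\circ P$.

For $(w,v)\in\Reach(P)$, the invariant $x\mapsto u(\vec a,\vec y)$ gives the identity $w(u(\vec a,\vec y))=v(\vec y)$. In particular $w(z)=v(z,\dots,z)$. Put $u=u(\vec a,\vec y)$ and $u'=u(\vec a\,',\vec y)$ in the free model on $\vec a,\vec a\,',\vec y$. Then
\[
w(u)=v(\vec y)=w(u')=v(u',\dots,u').
\]
So sending $x$ to $u$ and every other place to $u'$ is an invariant of $N\circ P^\flat$. By $(*)$, $u=u'$.

\emph{A Mal'cev operation.} Take the zig-zag. The invariant $x,y_1\mapsto a$ and $y_2,y_3\mapsto b$ of $P_0$ shows that every $(w,v)\in\Reach(P_0)$ satisfies the identity
\begin{equation}\label{eq:zig}
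v(a,b,b)=w(a).
\end{equation}
Applying $(*)$ to the assignment $x,y_1,y_2\mapsto a$ and $y_3,z\mapsto b$, we find that in every model
\begin{equation}\label{eq:zag}
\text{if } v(a,a,b)=w(a)\text{ for all }(w,v)\in\Reach(P_0),\text{ then } a=b.
\end{equation}

These two facts imply the shifting property of Theorem \ref{thm:gumm}, by the argument used for congruence regular varieties; compare \cite{dms}. Take $\theta_1,\theta_2,\theta_3$ and $a,b,a',b'$ as in that theorem, and let $(w,v)\in\Reach(P_0)$. The elements $v(a,a,b)$ and $v(a,a',b')$ are related by $\theta_2$. By \eqref{eq:zig}, both are related to $w(a)$ by $\theta_1$. Hence they are related to each other by $\theta_3$. By \eqref{eq:zig} again, $v(a,a',b')\mathrel{\theta_3}w(a)$, so $v(a,a,b)\mathrel{\theta_3}w(a)$. Applying \eqref{eq:zag} in the quotient by $\theta_3$ gives $a\mathrel{\theta_3}b$.

Theorem \ref{thm:gumm} now supplies operations $q_0,\dots,q_{2n}$ and $m$. Since $q_r(a,b,a)=a$, property (I) shows that no $q_r$ depends on its middle variable. The identities linking $q_r$ to $q_{r+1}$ then make all the $q_r$ equal to $q_0$, the first projection. So $m(a,b,b)=a$, and $m$ is a Mal'cev operation. By Lemma \ref{lem:central}, $\Q$ is affine.
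\end{proof}

In the zig-zag, only the place $y_2$ carries feedback. The next corollary shows that Theorem \ref{thm:main} cannot tolerate even one such place unless $\Q$ is affine.

\begin{cor}\label{cor:zigzag}
If $\Q$ is weakly decoupled and the zig-zag preserves reachability, then $\Q$ is affine.
\end{cor}

\begin{proof}
Some $m\in M(Y)$ has $(x,m)\in\Reach(P_0)$ and $(m,z)\in\Reach(N_0)$. Equation \eqref{eq:zig} gives $m(a,b,b)=a$. The invariant $y_1,y_2\mapsto a$ and $y_3,z\mapsto b$ of $N_0$ gives $m(a,a,b)=b$. Property (I) follows from Definition \ref{def:dec} with $A'=\emptyset$, $B=\{z\}$, $c=u$ and $d=z$. The condition on constants follows from the case $A'=B'=\emptyset$, $c=u(a)$, $d=u(b)$. Now apply Lemma \ref{lem:central}.
\end{proof}

\section{Compositionality of Petri Nets}\label{sec:petri}

In this section $\Q$ is the theory of commutative monoids, so $M(S)=\N[S]$. We determine which boundaries guarantee compositionality, and then show that no algorithm can extend this to individual pairs of nets.

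\begin{defn}
The \define{gluing graph} $\Gamma$ of a pair of inner legs has vertex set $S_P+S_N$ and an edge joining $o(y)$ to $i(y)$ for each $y\in Y$. A component of $\Gamma$ is \define{complete} if each of its vertices in $S_P$ is adjacent to each of its vertices in $S_N$.
\end{defn}

\begin{thm}\label{thm:petri}
Fix inner legs $S_P\leftarrow Y\to S_N$ and subsets $A\subseteq S_P$, $B\subseteq S_N$. Consider all pairs of open Petri nets with these inner legs such that $s(T_P)\subseteq\N[A]$ and $t(T_N)\subseteq\N[B]$.
\begin{enumerate}
\item[(a)] $\alpha$ is surjective for all these pairs if and only if $A,B$ are separated and every component of $\Gamma$ is complete.
\item[(b)] $\alpha$ is bijective for all these pairs if and only if $A,B$ are separated and every component of $\Gamma$ is a star without multiple edges.
\end{enumerate}
Moreover, all functional pairs with these inner legs preserve reachability if and only if every component of $\Gamma$ is complete.
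\end{thm}

\begin{proof}
The set $W$ consists of the pairs of markings $(v,w)$ with equally many tokens in each component of $\Gamma$. The map $\gamma$ sends a multiset of edges to its two multisets of endpoints. If every component is complete, we can match the tokens of $v$ with those of $w$ along edges, so $\gamma$ is surjective. If $p\in S_P$ and $q\in S_N$ lie in one component but are not adjacent, then $(p,q)$ is not in the image.

If $\Gamma$ is a forest, a multiset of edges can be recovered from its endpoints by removing leaves of its support, so $\gamma$ is injective. If $\Gamma$ has a cycle, possibly of length two, its two sets of alternate edges have the same image. Thus $\gamma$ is bijective exactly when every component is a complete tree, that is, a star.

Sufficiency in all three statements now follows from Proposition \ref{prop:glue}. For necessity take $X=S_P$ and $Z=S_N$, with identities as outer legs. When there are no transitions, the nets are functional and the disjoint union of the components of $\alpha$ is $\gamma$. This gives the conditions on $\Gamma$.

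It remains to show that $\alpha$ can fail to be surjective when $A,B$ are not separated. We use nets whose transitions are all loops $p\to p$ at a single place $p$. By Proposition \ref{prop:present}, the endomorphisms of $p$ then form the free monoid on the loops.
\begin{itemize}
\item Suppose that $ja=kb$ with $a\in A$ and $b\in B$. Give $P$ a loop $\varphi$ at $a$ and $N$ a loop $\psi$ at $b$. The morphism $\varphi\circ\psi$ is not of the form $\psi^r\circ\varphi^{r'}$, so it is not in the image of $\alpha$.
\item Suppose that $ja=ja'$ with $a\in A$ and $a'\ne a$. Then $ja=kq$ for some $q\in S_N$. Give $P$ a loop $\varphi$ at $a$, and give $N$ no transitions. Then $\varphi\in\blacksquare(N\circ P)(a',q)$, but the only morphism of $FP$ starting at $a'$ is the identity.
\end{itemize}
The remaining case is symmetric to the second.
\end{proof}

The last statement of Theorem \ref{thm:petri} is the sharp form of the conjecture of Baez and Master. Once there is feedback at a single place, no effective criterion exists.

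\begin{prop}
Let $P_0$ be the first net of the zig-zag. It is undecidable whether the pair $P_0,N$ preserves reachability, for a finite open Petri net $N\maps Y\to Z$ with injective legs in which $y_2$ is the only input that occurs in a target.
\end{prop}

\begin{proof}
Let $K_1,K_2$ be finite Petri nets on the same places $Z$, and let $R_\ell$ be the set of markings that $K_\ell$ can reach from a marking $m_\ell$. By a theorem of Rabin, it is undecidable whether $R_1\subseteq R_2$; see \cite{hack}. Let $N$ have places $Y+\{r_1,r_2,r_3\}+Z$ and the following transitions:
\begin{itemize}
\item $y_1\to y_2$, \ $y_3\to r_1+m_1$ \ and \ $y_1\to r_2+m_2$;
\item $r_\ell+s(\tau)\to r_\ell+t(\tau)$ for each transition $\tau$ of $K_\ell$, where $\ell=1,2$;
\item $2y_1\to r_3$, \ $r_3+y_1\to r_3$, \ and \ $r_3\to r_3+z$ for each $z\in Z$;
\item $r_\ell\to0$ for $\ell=1,2,3$.
\end{itemize}
We have $\Reach(P_0)=\{(nx,ny_1)\mid n\in\N\}$. Compare the markings related to $nx$ by $\Reach(N\circ P_0)$ and by $\Reach(N)\circ\Reach(P_0)$. For $n=0$ both give only $0$. For $n\ge2$ both give all of $\N[Z]$, by way of $r_3$. For $n=1$ there is never more than one token outside $Z$, so the first relation gives $R_1\cup R_2$ and the second gives $R_2$. The relations are therefore equal exactly when $R_1\subseteq R_2$.
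\end{proof}

\section{Conclusion}

Whether black boxes compose depends on the algebra of markings. Decoupled theories allow composition in the absence of feedback, and affine theories allow it with arbitrary feedback. We leave three questions open.
\begin{itemize}
\item For theories without constants, Theorem \ref{thm:main} gives an exact criterion, but we have no explicit list like that of Theorem \ref{thm:constants}. Is there one?
\item Theorem \ref{thm:affine} concerns all possible composition rules, while Theorem \ref{thm:main} concerns the comparison $\alpha$ and relational composition. Which theories admit some other rule for functional nets?
\item Proposition \ref{prop:present} relies on preservation of finite products. Do the results extend to monads that are not finitary, such as the Giry monad proposed in \cite{thesis}?
\end{itemize}

\appendix
\section{Mal'cev Conditions}\label{app}

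A \define{congruence} on a model is an equivalence relation compatible with all operations. We use the following two results in Section \ref{sec:all}.

\begin{thm}[Mal'cev \cite{malcev}]\label{thm:malcev}
If $\Q$ has a Mal'cev operation, then the join of two congruences on a model is their relational composite.
\end{thm}

\begin{thm}[Gumm \cite{gumm81,gumm83}]\label{thm:gumm}
Suppose that every model of $\Q$ has the following \define{shifting property}: for congruences with $\theta_1\cap\theta_2\subseteq\theta_3$, the relations
\[
a\mathrel{\theta_1}b,\quad a'\mathrel{\theta_1}b',\quad a\mathrel{\theta_2}a',\quad b\mathrel{\theta_2}b',\quad a'\mathrel{\theta_3}b'
\]
imply $a\mathrel{\theta_3}b$. Then the congruence lattices of all models are modular, and $\Q$ has ternary operations $q_0,\dots,q_{2n}$ and $m$ satisfying
\begin{gather*}
q_0(a,b,c)=a,\qquad q_r(a,b,a)=a\ \text{ for all } r,\\
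q_r(a,b,b)=q_{r+1}(a,b,b)\ \text{ for even } r<2n,\qquad q_r(a,a,b)=q_{r+1}(a,a,b)\ \text{ for odd } r,\\
q_{2n}(a,b,b)=m(a,b,b),\qquad m(a,a,b)=b.
\end{gather*}
\end{thm}

\end{document}
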